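# A short proof of Courtade's strong entropy power inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Courtade's strengthening of the entropy power inequality, in its conditional vector form and with no moment or smoothness assumptions. In dimension one, the proof consists of a monotone change of variables and Jensen's inequality. The chain rule then gives every dimension.

## 1. Introduction

Logarithms are natural. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $c=\frac12\log(2\pi e)$ for the standard normal entropy. The notation $X\to Y\to V$ means that $V$ is the output of an arbitrary channel with input $Y$. As in [1], $h(X)=-\infty$ if $X$ has no density or its entropy integral does not exist.

**Theorem A** (Courtade [1, Theorem 2]). *Let $X,W$ be random vectors in $\mathbb R^n$, and let $Y=X+W$. Suppose that, conditionally on $Q$, the vectors $X$ and $W$ are independent, $W$ is Gaussian, and $X\to Y\to V$. Then*

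$$
e^{\frac2n\left(h(Y|Q)-I(X;V|Q)\right)}\ \ge\ e^{\frac2n\left(h(X|Q)-I(Y;V|Q)\right)}+e^{\frac2n h(W|Q)} .
$$

Infinite values and singular Gaussians are allowed. We assume only that the statement makes sense, that is, that no exponent involves $\infty-\infty$.

### Previous work

Courtade's proof [1] passes to a dual optimization problem and applies the doubling method of Geng and Nair [3] to a carefully chosen minimizing sequence. It uses weak compactness, Bernstein's characterization of the Gaussian, a long semicontinuity argument, the classical entropy power inequality (EPI), and truncation. The journal version [2] also proceeds by doubling. I know of no proof of the full theorem by another method.

Some special cases have proofs of their own.

- For constant $V$, the theorem is the Shannon–Stam EPI with one Gaussian summand. Rioul [4] gave a short change-of-variables proof of the EPI.
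- When $V$ is $Y$ plus a multiple of an independent copy of $W$, it is Costa's inequality [5]. Dembo [6] and Villani [7] gave short proofs of this by Fisher information.
- The case of jointly Gaussian $X,Y$ in a chain $Q\to X\to Y\to V$ is due to Courtade and Jiao [8].

### What is new

The contribution is a direct proof of Theorem A. It uses no extremizers, compactness, approximation or heat flow, and it does not assume the classical EPI. We prove the theorem in the following form, in which every term is always defined.

**Theorem B.** *Let $X$ be any random vector in $\mathbb R^n$, let $W$ be an independent nonsingular Gaussian vector, let $Y=X+W$, and let $X\to Y\to V$. Put*

$$
\alpha=I(X;Y|V),\qquad \beta=I(W;Y)+I(W;X,V).
$$

*Then $e^{-2\alpha/n}+e^{-2\beta/n}\le 1$.*

From Rioul [4] we borrow the idea of transforming two variables into independent Gaussians, rotating them, and using concavity of the logarithm. His argument starts from independent summands, and conditioning on $V$ destroys that independence.

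The new idea is to read the chain backwards. We transform $Y$ given $V$, and $X$ given $Y$, into standard Gaussians. These are independent by the Markov property. Because the noise is Gaussian, both are increasing functions of $Y$, and the slope of the second is a normalized covariance. The only lemma we need bounds this slope from below.

## 2. A covariance lemma

**Lemma.** *Let $\xi$ be a real random variable with density $p$, finite mean and finite entropy. Put*

$$
u(x)=\Phi^{-1}\big(\mathbb P(\xi>x)\big),\qquad K(x)=\operatorname{Cov}(\xi,\mathbf 1_{\xi>x}).
$$

*Then $K\ge0$ and*

$$
\mathbb E\log\frac{K(\xi)}{\varphi(u(\xi))}\ \ge\ h(\xi)-c .
$$

*Proof.* Let $C(z,z')=\Phi(\min(z,z'))-\Phi(z)\Phi(z')\ge0$. Writing $\xi=\int(\mathbf 1_{\xi>t}-\mathbf 1_{0>t})\,dt$ gives Hoeffding's identity

$$
K(x)=\int \operatorname{Cov}(\mathbf 1_{\xi>t},\mathbf 1_{\xi>x})\,dt=\int C(u(x),u(t))\,dt\ \ge 0. \tag{1}
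$$

For standard normal $\xi$ we have $u(x)=-x$ and $K=\varphi$, so (1) shows that $\int C(z,z')\,dz'=\varphi(z)$.

Return to general $\xi$, and let $\xi'$ be an independent copy. Then $Z=u(\xi)$ and $Z'=u(\xi')$ are independent standard normals. Set

$$
\kappa=\frac{C(Z,Z')}{\varphi(Z)\varphi(Z')},\qquad \ell=\frac{\varphi(Z')}{p(\xi')} .
$$

The Gaussian identity just noted gives $\mathbb E[\kappa|\xi]=\mathbb E[\kappa|\xi']=1$. Restrict the integral in (1) to $\{p>0\}$, and apply Jensen's inequality with weight $\kappa$:

$$
\log\frac{K(\xi)}{\varphi(Z)}\ \ge\ \log\mathbb E[\kappa\ell\,|\,\xi]\ \ge\ \mathbb E[\kappa\log\ell\,|\,\xi].
$$

The right side has mean $\mathbb E[\kappa\log\ell]=\mathbb E\log\ell=h(\xi)-c$. ∎

*Remark (not used below).* The ratio $K/p$ is the Stein kernel of $\xi$. For regular densities, Fathi's moment-map formula for this kernel [9] turns the lemma into the one-dimensional inverse log-Sobolev inequality of [10]. I therefore claim no novelty for its statement.

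## 3. Proof of Theorem B

Mutual information is invariant under invertible affine maps, so we may take $W\sim N(0,I_n)$.

### Dimension one

We may assume $\alpha,\beta<\infty$, since otherwise the claim is trivial.

Since $I(W;Y)<\infty$, the pair $(W,Y)$ has a density, so $X$ has a density $f$. The density of $X$ given $Y=y$ is

$$
p(x|y)\ \propto\ f(x)\,e^{xy-x^2/2}.
$$

Since $I(W;X,V)<\infty$, the variable $Y$ has a density $r(y|x,v)$ given $(X,V)$, and hence a density $g(y|v)$ given $V$. Inside expectations, all functions are evaluated at $(X,Y,V)$. The definition of mutual information and $\mathbb E\log\varphi(W)=-c$ give

$$
\alpha=\mathbb E\log\frac rg,\qquad I(W;Y)=c-h(X|Y),\qquad I(W;X,V)=c+\mathbb E\log r. \tag{2}
$$

In particular, $\log p$, $\log r$ and $\log g$ are integrable.

**Step 1: two independent Gaussians.** Define

$$
G(y,v)=\Phi^{-1}\big(\mathbb P(Y\le y\,|\,V=v)\big),\qquad U(x,y)=\Phi^{-1}\big(\mathbb P(X>x\,|\,Y=y)\big).
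$$

The variable $G(Y,V)$ is standard normal. By the Markov property, $X$ has density $p(\cdot|Y)$ given $(Y,V)$. So $U(X,Y)$ is standard normal and independent of $(Y,V)$, and hence of $G(Y,V)$.

We restrict to those $x$ with $0<\mathbb P(X>x)<1$, and to $y$ in the open interval $J_v$ on which $0<\mathbb P(Y\le y|V=v)<1$. This discards an event of probability zero and makes $G$ and $U$ finite.

Let a prime denote $\partial/\partial y$. We have $p'(x|y)=(x-\mathbb E[X|Y=y])\,p(x|y)$. Differentiation under the integral is allowed because $(1+|x|)e^{xy-x^2/2}$ is bounded in $x$, locally uniformly in $y$. Thus, for almost every $y$,

$$
G'=\frac{g}{\varphi(G)},\qquad U'=\frac{\operatorname{Cov}(X,\mathbf 1_{X>x}\,|\,Y=y)}{\varphi(U)} . \tag{3}
$$

The second formula holds for every $y$, and its right side is nonnegative by the lemma. So $U$, like $G$, is nondecreasing in $y$.

**Step 2: change of variables.** Fix $a,b>0$ with $a^2+b^2=1$, and let $B=aG+bU$. For fixed $(x,v)$, the function $y\mapsto\Phi(B)$ is nondecreasing with values in $[0,1]$, so its derivative has integral at most $1$. Therefore

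$$
\mathbb E\left[\frac{\varphi(B)B'}{r}\,\middle|\,X=x,\,V=v\right]\ \le\ \int_{J_v}\varphi(B)B'\,dy\ \le\ 1 .
$$

By Step 1, $B(X,Y,V)$ is standard normal, so $\mathbb E\log\varphi(B)=-c$. Jensen's inequality now gives

$$
\mathbb E\log\frac{B'}{r}\ \le\ c. \tag{4}
$$

**Step 3: the two slopes.** Since $bU'\le B'$, (4) shows that the positive part of $\log U'$ is integrable. We may therefore compute its mean by conditioning on $Y$. By (3) and the lemma applied to $p(\cdot|y)$,

$$
\mathbb E\log U'\ \ge\ h(X|Y)-c=-I(W;Y).
$$

Together with (2) and (3), this yields

$$
\mathbb E\log\frac{G'}{r}=c-\alpha,\qquad \mathbb E\log\frac{U'}{r}\ \ge\ c-\beta. \tag{5}
$$

Since $B'=a^2(G'/a)+b^2(U'/b)$, concavity of the logarithm gives

$$
\log\frac{B'}{r}\ \ge\ a^2\log\frac{G'}{ar}+b^2\log\frac{U'}{br}.
$$

Take expectations and use (4) and (5):

$$
0\ \ge\ a^2\log\frac{e^{-\alpha}}{a}+b^2\log\frac{e^{-\beta}}{b}.
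$$

Choose $(a,b)=(e^{-\alpha},e^{-\beta})/\rho$, where $\rho=(e^{-2\alpha}+e^{-2\beta})^{1/2}$. The last inequality becomes $\log\rho\le0$, which is the claim.

### Dimension $n$

We condition on $S_i=(X_{<i},Y_{>i})$, as Courtade does in his tensorization step [1].

The noise $W_i$ is independent of $(X_i,S_i)$. Moreover, $V$ is generated from $(Y_i,S_i)$ as follows: add to $X_{<i}$ the noise $W_{<i}$, which is independent of $(X,Y_{\ge i})$, and feed the resulting vector $Y$ to the channel. Hence $X_i\to Y_i\to V$ given $S_i$, and the scalar case applies conditionally on $S_i$.

The function $F(s,t)=e^{-2s}+e^{-2t}$ is convex and decreasing on $[0,\infty]^2$. Averaging over $S_i$ therefore gives $F(\alpha_i,\beta_i)\le1$, where

$$
\alpha_i=I(X_i;Y_i|V,S_i),\qquad \beta_i=I(W_i;Y_i|S_i)+I(W_i;X_i,V|S_i).
$$

Now $S_i$ is a function of $(Y,W_{<i})$, and also a function of $(X,W_{>i})$. The chain rule and the independence of the coordinates of $W$ give

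$$
\begin{aligned}
I(X_i;Y_i|V,S_i)&\le I(X_i;Y|V,X_{<i}),\\
I(W_i;Y_i|S_i)&\le I(W_i;Y,W_{<i})=I(W_i;Y|W_{<i}),\\
I(W_i;X_i,V|S_i)&\le I(W_i;X,V,W_{>i})=I(W_i;X,V|W_{>i}).
\end{aligned}
$$

Summed over $i$, the right sides equal $I(X;Y|V)$, $I(W;Y)$ and $I(W;X,V)$, respectively. So $\sum\alpha_i\le\alpha$ and $\sum\beta_i\le\beta$, and

$$
F\Big(\frac\alpha n,\frac\beta n\Big)\ \le\ \frac1n\sum_{i=1}^nF(\alpha_i,\beta_i)\ \le\ 1. \qquad ∎
$$

## 4. Proof of Theorem A

First let $Q$ be constant, and put

$$
L=h(Y)-I(X;V),\qquad A=h(X)-I(Y;V),\qquad D=h(W).
$$

We must show that

$$
L\ \ge\ \tfrac n2\log\big(e^{2A/n}+e^{2D/n}\big). \tag{6}
$$

If $W$ is singular, then $D=-\infty$, and (6) follows from $h(Y)\ge h(X)$ and $I(X;V)\le I(Y;V)$. If $h(Y)=+\infty$, then $L=+\infty$ and there is nothing to prove.

In the remaining case $W$ is nonsingular, $Y$ has a bounded density, and $h(Y)$ is finite. Then $I(X;Y)=h(Y)-h(W)<\infty$ and $I(W;Y)=h(Y)-h(X)\in[0,\infty]$. The Markov property and the independence of $X$ and $W$ give

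$$
\begin{aligned}
I(X;Y)-I(X;V)&=I(X;Y|V),\\
I(Y;V)-I(X;V)&=I(Y;V|X)=I(W;V|X)=I(W;X,V).
\end{aligned}
$$

Thus $D=L-\alpha$ and $A=L-\beta$, so (6) is exactly Theorem B.

For general $Q$, inequality (6) holds for the quantities $L_q,A_q,D_q$ computed given $Q=q$, for almost every $q$. We need it for their means $\bar L,\bar A,\bar D$. If $\bar A$ and $\bar D$ are finite, this is Jensen's inequality, because the right side of (6) is convex in $(A,D)$. Otherwise the claim reduces to $\bar L\ge\max(\bar A,\bar D)$, which follows by averaging $L_q\ge A_q$ and $L_q\ge D_q$. ∎
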